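\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks,citecolor=teal,linkcolor=teal]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\asc}{asc}
\newcommand{\dyckpic}[3]{
\begin{scope}[shift={(#1,0)}]
\draw[help lines] (0,0) grid (5,5);
\draw[blue] (0,0) -- (5,5);
\draw[line width=2pt] (0,0) foreach \dir in {#2}{ -- ++(\dir*90:1)};
\node at (2.5,-1) {#3};
\end{scope}}

\title{The modular law, constant terms and staircases}
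\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abreu and Nigro that a function on indifference graphs satisfying the modular law is determined by its values on disjoint unions of complete graphs, that these values do not depend on the order of the components, and that the function is invariant under transposition. The first assertion is proved by setting $q=0$, where the law has only two terms. The other two come from the fact that a staircase is its own transpose.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurrence and a few initial values suffice to pin down the chromatic polynomial. One would like the same for Stanley's chromatic symmetric function \cite{Stanley} and for its refinement by Shareshian and Wachs \cite{SW}. For a graph $G$ on $[n]:=\{1,\ldots,n\}$, this refinement is
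\[
\csf_q(G):=\sum_{\kappa}q^{\asc_G(\kappa)}x_\kappa,\qquad x_\kappa:=x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]
Here $\kappa$ ranges over the proper colorings of $G$ by positive integers, and $\asc_G(\kappa)$ counts the \emph{ascents}, that is, the edges $\{i,j\}$ with $i<j$ and $\kappa(i)<\kappa(j)$.

A \emph{Hessenberg function} is a weakly increasing map $h\colon[n]\to[n]$ with $h(i)\geq i$ for all $i$. Its \emph{indifference graph} has an edge $\{i,j\}$ whenever $i<j\leq h(i)$. Its \emph{Dyck path} is the word with $n$ letters $N$ and $n$ letters $E$ in which exactly $h(i)$ letters $N$ precede the $i$-th $E$. We identify these three objects, write $\D_n$ for the set of those of size $n$, and put $\D:=\bigcup_n\D_n$. On $\D$, the function $\csf_q$ takes values in the algebra $\Lambda_q$ of symmetric functions over $\Q(q)$ \cite[Theorem 4.5]{SW}.

In this setting the role of deletion-contraction is played by the \emph{modular law}
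\begin{equation}\label{eq:law}
(1+q)f(h_1)=qf(h_0)+f(h_2),
\end{equation}
imposed on the triples $(h_0,h_1,h_2)$ of Definition \ref{def:modular}. It goes back to Guay-Paquet \cite{GP} and to Orellana and Scott \cite{OS}. Abreu and Nigro obtained the following characterization, in which $e_n$ is the elementary symmetric function and $n!_q:=\prod_{j=1}^n(1+q+\cdots+q^{j-1})$.

\begin{Thm}[{\cite[Theorem 1.1]{AN}}]\label{thm:csf}
Exactly one function $f\colon\D\to\Lambda_q$ has the properties below, namely $f=\csf_q$.
\begin{enumerate}[(A)]
\item The modular law holds for $f$.
\item $f(G_1\sqcup G_2)=f(G_1)f(G_2)$ for all $G_1,G_2\in\D$.
\item $f(K_n)=n!_q\,e_n$ for all $n$.
\end{enumerate}
\end{Thm}

They deduced it from their main theorem. Write $G^t$ for the graph obtained from $G$ by reversing the order of the vertices.

\begin{Thm}[{\cite[Theorem 1.2]{AN}}]\label{thm:main}
Suppose that $f\colon\D\to A$ satisfies the modular law, where $A$ is a $\Q(q)$-algebra, or just a $\Q(q)$-vector space.
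\begin{enumerate}[(a)]
\item The values $f(K_{n_1}\sqcup\cdots\sqcup K_{n_m})$ determine $f$.
\item These values are unchanged when $n_1,\ldots,n_m$ are permuted.
\item $f(G^t)=f(G)$ for all $G\in\D$.
\end{enumerate}
\end{Thm}

This theorem has become a standard way of recognizing $\csf_q$. It is used, for example, in the study of Hessenberg varieties \cite{PS,HMS} and in Hikita's proof of the Stanley--Stembridge conjecture \cite{Hikita}.

Our aim is to give a short, self-contained proof of Theorem \ref{thm:main}. The main point is that (a) can be checked at $q=0$, where \eqref{eq:law} reads $f(h_1)=f(h_2)$. There is then no linear combination to keep track of. All we need is that any two connected indifference graphs of the same size are joined by a chain of moves $h_1\leftrightarrow h_2$. For (b) we show that the law reduces $K_a\sqcup K_b$ to staircase paths, which are fixed by transposition. Part (c) follows from (a) and (b), as it does in \cite{AN}.

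Let us compare this with earlier work. The proof in \cite[Section 2]{AN} derives three families of further relations, combines them into an algorithm that treats aligned and non-aligned functions separately, and then shows that the algorithm cannot cycle. Part (b) is obtained there by induction from a planar network expansion. None of these steps is needed here.

The closest later result that we know is due to Huh, Hwang, Kim, Kim and Oh \cite[Algorithm 3.5 and Theorem 3.7]{HHKKO}. They show by a branching recursion that a function satisfying a restricted form of the law is determined by its values on disjoint unions of \emph{paths}. The idea of moving towards the path graph is theirs, and the walk in Lemma \ref{lem:walk} is modelled on their reduction of flat and non-flat functions. What we add is the passage to $q=0$, a Nakayama-type argument. It replaces the recursion by a single walk. Since a walk can be reversed, it also takes us to complete graphs with no change of basis from paths. A transitivity theorem for a different move on Dyck paths was proved by Fenn and Sommers \cite{FS}.

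Expansions into staircases are also known. They come from the basis theorem for down-up algebras \cite{BR}, and were studied in the present context by Guay-Paquet (unpublished), by Colmenarejo, Morales and Panova \cite{CMP}, and by Nadeau and Tewari \cite{NT}, who note that the staircase basis is stable under transposition. We apply the easy, spanning half of this idea to (b), and prove what we use.

\section{The proof}

We begin with notation. Concatenation of Dyck paths, written $u\cdot v$, corresponds to the ordered disjoint union of graphs. Every Dyck path is a product of \emph{irreducible} ones, where $h\in\D_n$ is irreducible if $h(l)>l$ for all $l<n$. The complete graph is $k_n:=(n,\ldots,n)=N^nE^n$ and the path graph is $p_n:=(2,3,\ldots,n,n)$, with $p_1:=(1)$. The word of $h^t$ is the word of $h$ read backwards, with $N$ and $E$ exchanged. We order $\D_n$ lexicographically by $(h(1),\ldots,h(n))$, and we set $h(0):=1$.

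\begin{Def}[{\cite[Definition 2.1]{AN}}]\label{def:modular}
Let $h_1\in\D_n$. We call $(h_0,h_1,h_2)$ a \emph{modular triple} in each of the following cases.
\begin{enumerate}[(1)]
\item For some $i\in[n-1]$, the value $j:=h_1(i)$ satisfies $h_1(i-1)<j<h_1(i+1)$ and $h_1(j)=h_1(j+1)$. We get $h_0$ by lowering $h_1(i)$ by one, and $h_2$ by raising it by one.
\item Some $j\in[n-1]$ is not a value of $h_1$ and satisfies $h_1(j+1)=h_1(j)+1$. We get $h_0$ by lowering $h_1(j+1)$ by one, and $h_2$ by raising $h_1(j)$ by one.
\end{enumerate}
A function $f\colon\D\to A$ \emph{satisfies the modular law} if \eqref{eq:law} holds for all modular triples.
\end{Def}

The hypotheses force $j>i$ in case (1) and $h_1(j)>j$ in case (2). Hence $h_0$ and $h_2$ are always Hessenberg functions, and the convention $h(0)=0$ would give the same triples.

Write $N_j$ and $E_j$ for the $j$-th $N$ and the $j$-th $E$ of a word. Read on Dyck paths, the definition says that $h_0,h_1,h_2$ agree outside three consecutive letters, as follows.
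\begin{equation}\label{eq:words}
\begin{array}{c|ccc|l}
 & h_0 & h_1 & h_2 & \text{condition on }h_1\\ \hline
(1) & ENN & N_j\,E\,N_{j+1} & NNE & E_j\text{ and }E_{j+1}\text{ are adjacent}\\
(2) & EEN & E_j\,N\,E_{j+1} & NEE & N_j\text{ and }N_{j+1}\text{ are adjacent}
\end{array}
\end{equation}
Modular triples are therefore preserved by $h\mapsto h^t$, which exchanges the two rows. They are also preserved by $h\mapsto u\cdot h\cdot v$, for any Dyck paths $u$ and $v$, possibly empty.

Let $\sim$ be the equivalence relation on $\D$ generated by $h_1\sim h_2$ for all modular triples $(h_0,h_1,h_2)$.

\begin{Lem}\label{lem:walk}
Every $h\in\D$ is equivalent to a product $k_{n_1}\cdots k_{n_m}$.
\end{Lem}

\begin{proof}
We show by lexicographic induction that $h\sim p_n$ for every irreducible $h\in\D_n$. This suffices: it gives $h\sim p_n\sim k_n$, and $\sim$ is compatible with concatenation.

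If $h(i)\leq h(i-1)+1$ for all $i\in[n]$, then $h=p_n$. Otherwise take the largest $i$ with $h(i)\geq h(i-1)+2$, and put $j:=h(i)-1$. Then
\[
i\leq h(i-1)<j<h(i).
\]
So $j$ is not a value of $h$, and $h(j+1)-h(j)\in\{0,1\}$ by the maximality of $i$.

Let $h'$ be $h$ with its value at $j$ replaced by $h(j+1)$. Either $h'=h$, or case (2) applies with $(h_1,h_2)=(h,h')$. Next, let $h''$ be $h'$ with its value at $i$ lowered from $j+1$ to $j$. We have $h''(i-1)<j<h''(i+1)$ and $h''(j)=h''(j+1)$, so case (1) applies with $(h_1,h_2)=(h'',h')$. Thus $h\sim h'\sim h''$. Since $j>i$, the function $h''$ is irreducible and lexicographically smaller than $h$.
\end{proof}

\begin{Exa}
For $h=(2,4,4,5,5)$ we find $i=2$ and $j=3$. Figure \ref{fig:walk} shows the whole walk to $p_5$.
\end{Exa}

\begin{figure}[htb]\centering
\begin{tikzpicture}[scale=0.38]
\dyckpic{0}{1,1,0,1,1,0,0,1,0,0}{$h=(2,4,4,5,5)$}
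\node at (7,2.5) {$\sim$};
\dyckpic{9}{1,1,0,1,1,0,1,0,0,0}{$h'=(2,4,5,5,5)$}
\node at (16,2.5) {$\sim$};
\dyckpic{18}{1,1,0,1,0,1,1,0,0,0}{$h''=(2,3,5,5,5)$}
\node at (25,2.5) {$\sim$};
\dyckpic{27}{1,1,0,1,0,1,0,1,0,0}{$p_5=(2,3,4,5,5)$}
\end{tikzpicture}
\caption{One move of type (2), followed by two of type (1).}
\label{fig:walk}
\end{figure}

\begin{Prop}\label{prop:zero}
If $f\colon\D\to A$ satisfies the modular law and vanishes on all products $k_{n_1}\cdots k_{n_m}$, then $f=0$.
\end{Prop}

\begin{proof}
Suppose that $f$ is not identically zero on $\D_n$. Composing with a suitable linear functional, we may assume that $A=\Q(q)$. As $\D_n$ is finite, we may then rescale $f$ so that its values on $\D_n$ are polynomials in $q$, not all divisible by $q$. Let $c(h)$ be the constant term of $f(h)$. Setting $q=0$ in \eqref{eq:law} gives $c(h_1)=c(h_2)$, so $c$ is constant on each equivalence class in $\D_n$. By Lemma \ref{lem:walk}, each class contains an element at which $f$ vanishes. Hence $c=0$, a contradiction.
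\end{proof}

We now turn to the order of the components.

\begin{Prop}\label{prop:swap}
If $f\colon\D\to A$ satisfies the modular law, then $f(k_a\cdot k_b)=f(k_b\cdot k_a)$ for all $a,b\geq1$.
\end{Prop}

\begin{proof}
Let $S$ be the set of words $N^aWE^b$, where $W$ has $a$ letters $E$ and $b$ letters $N$. All of them are Dyck paths, and $k_a\cdot k_b\in S$. The function $g(h):=f(h)-f(h^t)$ satisfies the modular law, and it is enough to show that it vanishes on $S$. If it does not, let $h$ be the lexicographically largest element of $S$ with $g(h)\neq0$.

The conditions in \eqref{eq:words} hold automatically for three consecutive letters of $W$. Indeed, if $N_j$ and $N_{j+1}$ lie in $W$, then $j>a$, so $E_j$ and $E_{j+1}$ lie in the final block $E^b$. If $E_j$ and $E_{j+1}$ lie in $W$, then $j<a$, so $N_j$ and $N_{j+1}$ lie in the initial block $N^a$.

An occurrence of $ENN$ or $EEN$ in $h$ would lie in $W$, and so would give a modular triple $(h,h_1,h_2)$ in $S$ with $h<h_1<h_2$. This is impossible, since then $qg(h)=(1+q)g(h_1)-g(h_2)=0$. Hence every run of equal letters in $h$, other than the first and the last, has length one. That is, $h$ is a staircase $N^r(EN)^sE^r$. But then $h=h^t$ and $g(h)=0$, a contradiction.
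\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a), apply Proposition \ref{prop:zero} to the difference of two functions that satisfy the law and agree on all products $k_{n_1}\cdots k_{n_m}$. For (b), apply Proposition \ref{prop:swap} to $h\mapsto f(u\cdot h\cdot v)$: it shows that any two neighboring factors may be exchanged. Finally, $(k_{n_1}\cdots k_{n_m})^t=k_{n_m}\cdots k_{n_1}$, so by (b) the functions $f$ and $h\mapsto f(h^t)$ agree on these products. Both satisfy the law, and (a) gives (c).
\end{proof}

\begin{Rem}
Proposition \ref{prop:zero} uses that $q$ is an indeterminate, as it is in Theorem \ref{thm:main}. The algorithm of \cite{AN} gives information beyond the theorem, such as explicit denominators and a planar network in the abelian case. We do not recover that information.
\end{Rem}

\section{The chromatic quasisymmetric function}

To deduce Theorem \ref{thm:csf} we need the modular law for $\csf_q$. This is well known (see \cite{GP} and the references in \cite[Section 3]{AN}). For completeness we include the usual argument of exchanging two colors.

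\begin{Prop}\label{prop:csf}
The function $\csf_q$ satisfies the modular law.
\end{Prop}

\begin{proof}
In a modular triple, $h_1$ is $h_0$ with one more edge $\epsilon_1$, and $h_2$ is $h_1$ with one more edge $\epsilon_2$. In case (1) these are $\epsilon_1=\{i,j\}$ and $\epsilon_2=\{i,j+1\}$, with $i<j$. In case (2) they are $\epsilon_1=\{j+1,v\}$ and $\epsilon_2=\{j,v\}$, with $v:=h_1(j+1)>j+1$. Given a proper coloring $\kappa$ of $h_0$, give an edge the weight $0$ if it is monochromatic, $q$ if it is an ascent, and $1$ otherwise. If $s$ and $t$ denote the weights of $\epsilon_1$ and $\epsilon_2$, then
\[
q\csf_q(h_0)-(1+q)\csf_q(h_1)+\csf_q(h_2)=\sum_\kappa q^{\asc_{h_0}(\kappa)}x_\kappa\,\bigl(q-(1+q)s+st\bigr).
\]

In both cases $h_0(j)=h_0(j+1)$ and $j$ is not a value of $h_0$. So in $h_0$ the vertices $j$ and $j+1$ are adjacent and have the same other neighbors. Pair each $\kappa$ such that $\kappa(j)<\kappa(j+1)$ with the coloring $\kappa'$ in which the colors of these two vertices are exchanged. Passing from $\kappa$ to $\kappa'$ keeps the monomial, lowers $\asc_{h_0}$ by one, and exchanges $s$ and $t$. The pair thus contributes $q^{\asc_{h_0}(\kappa')}x_\kappa$ times
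\[
q\bigl(q-(1+q)s+st\bigr)+\bigl(q-(1+q)t+st\bigr)=(1+q)(1-s)(q-t),
\]
where $s$ and $t$ are computed for $\kappa$. If $s\neq1$, then $\kappa(i)\leq\kappa(j)<\kappa(j+1)$ in case (1), and $\kappa(j)<\kappa(j+1)\leq\kappa(v)$ in case (2). Either way $t=q$, so every pair contributes zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:csf}]
For $\csf_q$, property (A) is Proposition \ref{prop:csf} and (B) is immediate from the definition. Property (C) holds because $n!_q$ counts the permutations of $[n]$ by non-inversions. Conversely, (B) and (C) fix the values of $f$ on disjoint unions of complete graphs, so uniqueness follows from Theorem \ref{thm:main}(a).
\end{proof}

\end{document}
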